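\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newenvironment{stm}[1]{\textbf{#1.}\ \itshape}{\par}

\begin{document}

\title{Descent of Maurer--Cartan spaces without nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hinich proved that the Maurer--Cartan space $\Sigma(\fg)$ of a nilpotent
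dg Lie algebra commutes with total spaces. We remove the nilpotence
hypothesis. For diagrams indexed by a semisimplicial set $X$, Hinich's map
is a weak equivalence for all dg Lie algebras if and only if the oriented
paths in $X$ have bounded length. This includes the \v Cech diagram of any
finite covering. If the total algebra is built from piecewise polynomial
forms, then $\Sigma$ commutes with all homotopy limits, with no hypothesis
on the algebras or on the diagram. The same holds for smooth forms and
locally convex algebras, with no subdivision.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fg$ be a dg Lie algebra over a field $k$ of characteristic zero.
Its \emph{contents}, in the terminology of \cite{Hi}, is the simplicial set
$\Sigma(\fg)=\MC(\Omega_\bullet\otimes\fg)$ of polynomial Maurer--Cartan
forms on simplices. Hinich's descent theorem \cite[Thm.~4.1]{Hi} says that
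the canonical map
\begin{equation}\label{can}
\Sigma(\Tot\fg)\longrightarrow\Tot\Sigma(\fg)
\end{equation}
is a homotopy equivalence if $\fg$ is a cosimplicial dg Lie algebra which
is nilpotent, is non-negatively graded, and has zero normalization in high
cosimplicial degrees.

The last two hypotheses are known to be inessential: Bandiera \cite{Ba}
proved descent for complete $L_\infty$-algebras and all homotopy limits.
See also \cite{FMM,ILM} for Deligne groupoids and \cite{Be} for function
spaces. The first hypothesis is present in all these works, as nilpotence,
as a complete filtration, or as an artinian coefficient ring. However,
both sides of \eqref{can} are defined for arbitrary dg Lie algebras.
We determine what happens in this generality.

\subsection{}
Our diagrams are \emph{systems} on a semisimplicial set $X$. A system
assigns an algebra to each simplex and a homomorphism to each inclusion of
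a face. \v Cech diagrams, cosimplicial algebras and functors on small
categories all give systems, see \ref{examples}. If $X$ is infinite, the
total algebra is an inverse limit and we complete the tensor product in
the definition of its contents. This is necessary already for a product of
nilpotent algebras (\ref{completion}). We prove three theorems.

\smallskip
\noindent\textbf{A} (Theorem~\ref{A}).
\emph{The map \eqref{can} is a weak equivalence for every system of dg Lie
algebras on $X$ if and only if the oriented paths in $X$ have bounded
length.}
\smallskip

So for a finite covering of a space, Hinich's map is a weak equivalence
for every sheaf of dg Lie algebras. For general cosimplicial algebras it
is not: his theorem holds throughout a variety of Lie algebras exactly
when the variety is nilpotent (\ref{variety}).

Without nilpotence $\Sigma(\fg)$ need not be Kan, and the target of
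\eqref{can} need not be the homotopy limit. To reach the homotopy limit we
enlarge $\Tot\fg$ to the quasi-isomorphic algebra $\Tot^{\pl}\fg$ of
piecewise polynomial forms. Such forms also give a Kan model
$\Sigma^{\pl}$ of $\Sigma$.

\smallskip
\noindent\textbf{B} (Theorem~\ref{B}).
\emph{For every $X$ and every system $\fg$ of dg Lie algebras on $X$, the
piecewise polynomial contents of $\Tot^{\pl}\fg$ is naturally homotopy
equivalent to $\holim\Sigma(\fg)$.}
\smallskip

This implies Hinich's theorem (\ref{nilpotent}). No fixed subdivision of
the simplices would suffice, even when $X$ is a single edge (\ref{fixed}).
Over $\mathbb R$ one can use smooth forms instead of subdividing.

\smallskip
\noindent\textbf{C} (Theorem~\ref{C}).
\emph{For every $X$ and every system $\fg$ of locally convex dg Lie
algebras on $X$, there is a natural weak equivalence
$\Sigma^{\sm}(\Tot^{\sm}\fg)\to\holim\Sigma^{\sm}(\fg)$.}

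\subsection{Structure of the sections}
Section~\ref{contents} contains an extension lemma for maps of polyhedra,
the Kan model of $\Sigma$, and a study of the contents of the
two-dimensional non-abelian Lie algebra. Total spaces are set up in
Section~\ref{total}. The theorems are proved in Section~\ref{main}, and
Section~\ref{app} draws consequences. Induction along a central series is
not available, so the homotopies are obtained by pulling forms back along
suitable maps.

Several ideas come from elsewhere. Piecewise polynomial forms go back to
Sullivan \cite{Su}. For associative algebras, Corti\~nas--Thom \cite{CT},
Garkusha \cite{Ga} and Rodr\'\i guez Cirone \cite{RC} used subdivided
cubes to describe the homotopy groups of polynomial mapping spaces.
Garkusha's ``Hauptlemma'', which turns a simplicial homotopy into a chain
of polynomial ones, is a precursor of the positive half of A on the level
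of $\pi_0$. Lemma~\ref{ext} is a variant of relative simplicial
approximation \cite{Zee}. The functor $\Sigma^{\sm}$ is the integration of
Sullivan and Henriques \cite{He}; its exactness properties on Lie
$n$-algebras of finite type are studied in \cite{RZ}. For constant
systems, C is close to the theorems on concordance sheaves in
\cite{MW,BBP}.

\subsection{Notations}
Dg Lie algebras are $\mathbb Z$-graded, with no finiteness condition, and
$\MC(\fg)=\{\omega\in\fg^1\mid d\omega+\frac12[\omega,\omega]=0\}$.
The symbol $\Delta^n$ denotes both the simplicial and the geometric
simplex, $\Omega_n$ is the algebra of polynomial forms on it, and
$I=[0,1]$.

\section{Contents of an arbitrary dg Lie algebra}\label{contents}

\subsection{Forms on polyhedra}
A \emph{polytope} is the convex hull of finitely many rational points of
some $\mathbb R^N$, and a \emph{polyhedron} is a finite union of
polytopes. Triangulations, PL maps and polynomial maps are defined over
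$\mathbb Q$. Given finitely many subpolyhedra of a polyhedron, there are
arbitrarily fine triangulations in which all of them are subcomplexes.
The \emph{carrier} of a point is the smallest simplex containing it, and
$\St(v)$ is the open star of a vertex $v$.

For a polytope $c$ let $\Omega(c)$ be the $k$-algebra of polynomial forms
on its affine hull. For a polyhedron $Z$ let $\Omega^{\pl}(Z)$ be the
direct limit, over the triangulations $K$ of $Z$, of the algebras
$\Omega(K)=\varprojlim_{\kappa\in K}\Omega(\kappa)$. Its elements can be
pulled back along PL maps and glued along finite coverings by
subpolyhedra. Put
$$\Sigma^{\pl}(\fg)_n=\MC(\Omega^{\pl}(\Delta^n)\otimes\fg).$$
Then $\Sigma(\fg)\subset\Sigma^{\pl}(\fg)$. If $K$ is a triangulation of
$Z$ with ordered vertices, the simplicial maps $K\to\Sigma^{\pl}(\fg)$ are
the elements of $\MC(\Omega^{\pl}(Z)\otimes\fg)$.

\subsubsection{}\label{adm}
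\textbf{Definition.}
Fix $\omega\in\Omega^{\pl}(Z)\otimes\fg$. A polytope $c\subset Z$ is
\emph{regular} if $\omega|_c\in\Omega(c)\otimes\fg$. A continuous map
$f:W\to Z$ is \emph{admissible on a polytope} $a\subset W$ if $f|_a$ is
polynomial and $f(a)$ lies in a regular polytope. The map is
\emph{admissible} if $W$ is a finite union of such polytopes. When
$W\subset P\times Q$, it is \emph{rectangular} if these polytopes can be
chosen of the form $a\times b$.

\smallskip
PL maps are admissible. An admissible map defines
$f^*\omega\in\Omega^{\pl}(W)\otimes\fg$; the pieces agree because an
intersection of regular polytopes is regular. If $\omega$ satisfies the
Maurer--Cartan equation, so does $f^*\omega$.

Call a form on $P\times Q$ \emph{rectangular} if $P\times Q$ is a finite
union of regular polytopes $a\times b$. A rectangular map defined on
$P\times Q$ pulls $\omega$ back to a rectangular form. Since
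$\Omega(a\times b)=\Omega(a)\otimes\Omega(b)$ and tensor products commute
with finite limits, the rectangular forms are exactly the elements of
$\Omega^{\pl}(P)\otimes\Omega^{\pl}(Q)\otimes\fg$.

\subsubsection{}\label{collapse}
Let $L$ be a triangulation of $Q$ in which $Q_0\subset Q$ is a full
subcomplex, that is, each simplex meets $Q_0$ in a face or not at all.
Let $L'$ be the barycentric subdivision. Define $r:Q\to Q$ and
$\nu:Q\to I$, affine on the simplices of $L'$, by their values at the
barycentre of $\lambda\in L$. The map $r$ sends it to the barycentre of
$\lambda\cap Q_0$ if this face is non-empty, and fixes it otherwise.
The value of $\nu$ is $0$ if $\lambda\subset Q_0$, and $1$ otherwise.

Then $r$ maps each simplex of $L$ into itself, and $r=\id$, $\nu=0$ on
$Q_0$. A simplex of $L'$ which meets $Q_0$ is mapped by $r$ into $Q_0$.
On every other simplex of $L'$ one has $\nu=1$.

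\subsubsection{}\label{ext}
\begin{stm}{Lemma}
Let $U'\subset U\subset P$ and $Q_0\subset Q$ be polyhedra, with $U$ a
neighbourhood of $U'$ in $P$. Let $f:P\times Q\to Z$ be a continuous map
whose restriction to $W=(U\times Q)\cup(P\times Q_0)$ is rectangular.
Then there is a rectangular map $\psi:P\times Q\to Z$ equal to $f$ on
$(U'\times Q)\cup(P\times Q_0)$.
\end{stm}

\begin{proof}
Write $W=\bigcup a_i\times b_i$, where $f$ maps $a_i\times b_i$
polynomially into a regular polytope $c_i$. Triangulate $Z$ so that all
simplices are regular and all $c_i$ are subcomplexes. Choose
triangulations $K$ of $P$ and $L$ of $Q$ in which $U,U',a_i$ and $Q_0,b_i$
are subcomplexes, with $Q_0$ full. Take them so fine that every simplex of
$K$ meeting $U'$ lies in $U$, and that for all vertices $v\in K$, $w\in L$
there is a vertex $z_{vw}$ of $Z$ with
$f(\St(v)\times\St(w))\subset\St(z_{vw})$. In barycentric coordinates put
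$$g(x,y)=\sum_{v,w}x_v\,y_w\,z_{vw}.$$
Let $\kappa\in K$, $\lambda\in L$, and let $p$ be an interior point of
$\kappa\times\lambda$. For $v\in\kappa$ and $w\in\lambda$, the point
$z_{vw}$ is a vertex of the carrier of $f(p)$. So $g$ maps
$\kappa\times\lambda$ polynomially into this carrier. If
$\kappa\times\lambda\subset W$, then $p$ lies in some $a_i\times b_i$,
which then contains $\kappa\times\lambda$. Therefore:

\smallskip
$(*)$ if $\kappa\times\lambda\subset W$, then $f$ and $g$ map
$\kappa\times\lambda$ polynomially into one and the same $c_i$.
\smallskip

Let $\mu:P\to I$ be affine on the simplices of $K$, equal to $0$ at the
vertices in $U'$ and to $1$ at the other vertices. With $r$ and $\nu$ as
in \ref{collapse}, put
$$\chi(x,y)=\bigl(x,\ (1-\mu(x))\,y+\mu(x)\,r(y)\bigr),\qquad
\psi=(1-\mu\nu)\,(f\circ\chi)+\mu\nu\,(g\circ\chi).$$
On $(U'\times Q)\cup(P\times Q_0)$ we have $\chi=\id$ and $\mu\nu=0$, so
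$\psi=f$ there.

Let $\kappa\in K$, and let $\lambda'\in L'$ lie in $\lambda\in L$. Then
$\chi$ maps $\kappa\times\lambda'$ polynomially into
$\kappa\times\lambda$. We claim that $\psi$ is admissible on
$\kappa\times\lambda'$. If $\kappa\subset U$, this follows from $(*)$ and
the convexity of $c_i$. Otherwise $\mu=1$ on $\kappa$, and there are two
cases. If $\lambda'$ meets $Q_0$, then $\chi$ maps $\kappa\times\lambda'$
into $\kappa\times(\lambda\cap Q_0)\subset W$, and $(*)$ applies again.
If it does not, then $\psi=g\circ\chi$ on $\kappa\times\lambda'$.
\end{proof}

Taking $P$ to be a point and $U=U'=\emptyset$, we get the following.

\subsubsection{}\label{ext0}
\begin{stm}{Corollary}
Let $Q_0\subset Q$ be polyhedra. An admissible map $Q_0\to Z$ which has a
continuous extension to $Q$ has an admissible one. In particular, it has
an admissible extension if $Z$ is convex.
\end{stm}

\subsection{A Kan model of the contents}

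\subsubsection{}\label{crit}
Let $A\subset B$ be simplicial sets. By simplicial approximation
\cite{Ka}, every map $(\Delta^n,\pa\Delta^n)\to(|B|,|A|)$ is homotopic, as
a map of pairs, to the realization of a map $(K,L)\to(B,A)$. Here $K$ is a
triangulation of $\Delta^n$ with ordered vertices, and $L$ is the induced
triangulation of $\pa\Delta^n$. So $A\subset B$ is a weak equivalence if,
for all $n\ge0$, every such realization is homotopic as a map of pairs to
a map into $|A|$.

\subsubsection{}\label{kan}
\begin{stm}{Proposition}
For any dg Lie algebra $\fg$, the simplicial set $\Sigma^{\pl}(\fg)$ is
Kan, and $\Sigma(\fg)\subset\Sigma^{\pl}(\fg)$ is a weak equivalence.
\end{stm}

\begin{proof}
The simplex has a PL retraction onto its $i$-th horn: subtract
$\min_{j\ne i}t_j$ from every coordinate other than $t_i$, and adjust
$t_i$. Pull-back along this retraction fills horns.

A map $(K,L)\to(\Sigma^{\pl}(\fg),\Sigma(\fg))$ as in \ref{crit} is a
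Maurer--Cartan form $\omega$ on $\Delta^n$ for which the simplices of $L$
are regular. Choose a subdivision $(K',L')$ with all simplices regular.
Sending each vertex of $K'$ to a vertex of its carrier in $K$ gives a
simplicial map $\varphi:(K',L')\to(K,L)$. Order the vertices of $K'$ so
that $\varphi$ is monotone.

The linear homotopy from $\id$ to $\varphi$ preserves every simplex of
$K$. Hence its restriction to $\pa(\Delta^n\times I)$ is admissible.
By \ref{ext0} this restriction has an admissible extension
$H:\Delta^n\times I\to\Delta^n$. The form $H^*\omega$ is a simplicial
homotopy of maps of pairs $(K',L')\to(\Sigma^{\pl}(\fg),\Sigma(\fg))$,
from a map into $\Sigma(\fg)$ to $\omega\circ\varphi$. Since $|\varphi|$
is homotopic to the identity as a map of pairs, \ref{crit} applies.
\end{proof}

\subsubsection{Smooth forms}\label{smooth}
A \emph{locally convex} dg Lie algebra is a real dg Lie algebra whose
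components are Hausdorff locally convex spaces, with continuous
differential and bracket. Homomorphisms are continuous. A function on a
polytope is \emph{smooth} if it is smooth in the relative interior and all
its derivatives extend continuously, as in \cite{AS}. Let
$\Omega^{\sm}(c;\fg)$ be the algebra of smooth $\fg$-valued forms on $c$,
with the $C^\infty$ topology. Smooth and piecewise smooth Maurer--Cartan
forms on simplices give simplicial sets
$\Sigma^{\sm}(\fg)\subset\Sigma^{\ps}(\fg)$.

In this setting replace ``polynomial'' by ``smooth'' in the definitions of
regular polytopes and admissible maps. Then \ref{ext}, \ref{ext0} and
\ref{kan} hold with the same proofs.

\subsection{The two-dimensional algebra}\label{b}
Let $\fb=k\sx\oplus k\sy$, $[\sx,\sy]=\sy$, placed in degree zero. We
construct some $1$-cocycles on $\Sigma(\fb)$, to be used in the negative
results.

A polynomial Maurer--Cartan form with values in $\fb$ on an affine space
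can be written as
$$\omega=df\cdot\sx+\eta\cdot\sy,\qquad d_f\eta=0,\quad
\text{where } d_f=d+df\wedge{}.$$
Let $\bar k$ be an algebraic closure of $k$, and let $\gamma$ be a
positive integer. We say that $\omega$ has \emph{type} $\gamma$ if there
are polynomials $h,\xi$ over $\bar k$, with $h$ non-constant, such that
\begin{equation}\label{type}
df=d(h^2),\qquad\eta=\gamma\,dh+d_f\xi.
\end{equation}
For example, the form $w_\gamma=d(z^2)\,\sx+\gamma\,dz\,\sy$ on the line
has type $\gamma$.

Give degree one to the coordinates and to their differentials. For
non-constant $f$,
\begin{equation}\label{deg}
\deg d_f\xi=\deg\xi+\deg f\ge\deg f\qquad\text{whenever }\xi\neq0.
\end{equation}
In \eqref{type} the form $df$ determines $h$ up to sign, and $dh$ is not
$d_f$-exact by \eqref{deg}. Since $\gamma>0$, both $\gamma$ and $h$ are
determined by $\omega$.

\subsubsection{}\label{plane}
\begin{stm}{Lemma}
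Let $f\in\bar k[s,t]$ be non-constant, and let $\eta$ be a polynomial
$1$-form with $d_f\eta=0$. Then $f=p(\ell)$ and
$\eta=q(\ell)\,d\ell+d_f\xi$ for some $\ell,\xi\in\bar k[s,t]$ and
$p,q\in\bar k[z]$.
\end{stm}

\begin{proof}
The data are defined over a finitely generated field, which embeds in
$\mathbb C$. By the Nullstellensatz it is enough to find $\ell,\xi,p,q$
over $\mathbb C$. By Bertini's theorem $f=p(\ell)$, where the general
fibre of $\ell$ is connected. So the general fibre $F$ of $f$ has $\deg p$
components. The theorem of Dimca and Saito \cite{DS} states that the
complex of polynomial forms on $\mathbb C^n$ with differential $d_f$ has
$H^{i+1}\cong\widetilde H^i(F,\mathbb C)$. Thus $\dim H^1=\deg p-1$.
The forms $\ell^{\,i}d\ell$, $0\le i\le\deg p-2$, are $d_f$-closed, and by
\eqref{deg} their classes are linearly independent. Hence they span $H^1$.
\end{proof}

\subsubsection{}\label{rigid}
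\begin{stm}{Lemma}
If a polynomial Maurer--Cartan form on the plane has type $\gamma$ on some
line, then it has type $\gamma$.
\end{stm}

\begin{proof}
The polynomial $f$ is non-constant, so \ref{plane} applies. Let $\ell_0$
be the restriction of $\ell$ to the line, and let $z$ be a coordinate
there. After adding a constant to $f$ and $p$ we have, for some
$h,\xi_0\in\bar k[z]$ with $h$ non-constant,
$$p(\ell_0)=h^2,\qquad q(\ell_0)\,d\ell_0=\gamma\,dh+d_f\xi_0.$$
Let $\tr$ be the trace of $\bar k(z)$ over $\bar k(\ell_0)$ divided by the
degree. It commutes with $d/d\ell_0$ and maps $\bar k[z]$ into
$\bar k[\ell_0]$. Write $\tr h=h_1(\ell_0)$ and $\tr\xi_0=\xi_1(\ell_0)$.
Dividing the second equation by $d\ell_0$ and applying $\tr$ gives
$$q=\gamma h_1'+\xi_1'+p'\xi_1.$$
If $h\notin\bar k(\ell_0)$, then $h_1=0$, because $h^2\in\bar k(\ell_0)$.
Then $q(\ell_0)\,d\ell_0$ is $d_f$-exact, and so is $dh$, contrary to
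\eqref{deg}. Hence $h=h_1(\ell_0)$ and $p=h_1^2$. On the plane this gives
$f=h_1(\ell)^2$ and
$\eta=\gamma\,d(h_1(\ell))+d_f(\xi+\xi_1(\ell))$.
\end{proof}

\subsubsection{}\label{theta}
For an edge $a\in\Sigma(\fb)_1$ put $\theta_\gamma(a)=h(1)-h(0)\in\bar k$
if $a$ has type $\gamma$, and $\theta_\gamma(a)=0$ otherwise.

Let $\omega$ be a polynomial Maurer--Cartan form on the plane. If $\omega$
has type $\gamma$, then the value of $\theta_\gamma$ on its restriction to
a segment is the increment of $h$ along the segment. This is also true
when $h$ is constant on the segment, since the restriction then has no
type. If $\omega$ does not have type $\gamma$, then $\theta_\gamma$
vanishes on all segments by \ref{rigid}. In particular, $\theta_\gamma$ is
a $1$-cocycle on $\Sigma(\fb)$.

\section{Total spaces of systems}\label{total}

\subsection{Generalities}
Let $X$ be a semisimplicial set. For $\sigma\in X_q$ put
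$\Delta^\sigma=\Delta^q$. The simplices of $X$ form a category: a morphism
$u:\tau\to\sigma$ is a monotone injection with $u^*\sigma=\tau$. We also
write $u$ for the inclusion $\Delta^\tau\to\Delta^\sigma$ and for its
product with an identity map. A \emph{system} on $X$ is a covariant
functor on this category.

For a system $S$ of simplicial sets, an $n$-simplex of $\Tot S$ is a
family of maps $\Delta^n\times\Delta^\sigma\to S_\sigma$, natural in
$\sigma$. The diagram $\sigma\mapsto\Delta^\sigma$ is projectively
cofibrant and has contractible values. So $\Tot S$ is the homotopy limit
of $S$ when all $S_\sigma$ are Kan. By \ref{kan} and \ref{smooth} we may
therefore take
$$\holim\Sigma(\fg)=\Tot\Sigma^{\pl}(\fg),\qquad
\holim\Sigma^{\sm}(\fg)=\Tot\Sigma^{\ps}(\fg).$$

Let $\fg$ be a system of dg Lie algebras and $P$ a polyhedron. A family of
$\fg_\sigma$-valued forms $\omega_\sigma$ on $P\times\Delta^\sigma$ is
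\emph{compatible} if $u^*\omega_\sigma=\fg(u)(\omega_\tau)$ for all
$u:\tau\to\sigma$. When $P$ is a point, the compatible families of
polynomial and of piecewise polynomial forms make up dg Lie algebras
$$\Tot\fg\subset\Tot^{\pl}\fg.$$
Integration maps both of them quasi-isomorphically to the product total
complex of $q\mapsto\prod_{\sigma\in X_q}\fg_\sigma$. Indeed, the skeleta
of $X$ present the three complexes as limits of towers of surjections, and
on the kernels the claim is the de Rham theorem \cite{BG} for
$(\Delta^q,\pa\Delta^q)$.

For a system of locally convex algebras, the compatible families form a
closed subalgebra
$\Tot^{\sm}\fg\subset\prod_\sigma\Omega^{\sm}(\Delta^\sigma;\fg_\sigma)$.

\subsection{Examples}\label{examples}
Write $\Tot_\Delta$ for the cosimplicial total space functors of \cite{Hi}.

\subsubsection{}\label{finite}
A system $\fg$ on a finite $X$ gives a semicosimplicial algebra
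$q\mapsto\prod_{\sigma\in X_q}\fg_\sigma$. Its right Kan extension is the
cosimplicial algebra
$$\widetilde\fg^{\,n}=\prod_{[n]\twoheadrightarrow[q]}\ 
\prod_{\sigma\in X_q}\fg_\sigma ,$$
whose normalization vanishes above $\dim X$. By adjunction, and because
$\Sigma$ preserves finite products, $\Tot_\Delta\widetilde\fg=\Tot\fg$ and
$\Tot_\Delta\Sigma(\widetilde\fg)=\Tot\Sigma(\fg)$. So for finite $X$ we
are dealing with Hinich's functors and his map \eqref{can}.

\subsubsection{}\label{cech}
Let $\mathcal L$ be a sheaf of dg Lie algebras and $\{U_i\}$ an open
covering with totally ordered index set. The sequences $i_0<\dots<i_q$
form a semisimplicial set, which carries the \emph{\v Cech system}
$\mathcal L(U_{i_0}\cap\dots\cap U_{i_q})$. For a finite covering,
$\widetilde\fg$ is the ordered \v Cech cosimplicial algebra.

\subsubsection{}\label{cosimp}
A cosimplicial object gives a system on the semisimplicial set with one
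simplex in each dimension. A functor $F$ on a small category gives the
system $(i_0\to\dots\to i_q)\mapsto F(i_q)$ on the nerve. In both cases
the homotopy limit is unchanged \cite{BK,DD}.

\subsection{The comparison maps}\label{comparison}
With $Y$ running over the finite semisimplicial subsets of $X$, put
$$\hS(\Tot\fg)=\varprojlim_Y\Sigma(\Tot(\fg|_Y)),\qquad
\hS^{\pl}(\Tot^{\pl}\fg)=\varprojlim_Y\Sigma^{\pl}(\Tot^{\pl}(\fg|_Y)).$$
This amounts to completing the tensor product in the definition of the
contents. For finite $X$ the hats can be omitted.

In each of the following simplicial sets, an $n$-simplex is a compatible
family of Maurer--Cartan forms $\omega_\sigma$ on
$\Delta^n\times\Delta^\sigma$ of the indicated kind.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
$\hS(\Tot\fg)$ & polynomial\\
$\Tot\Sigma(\fg)$ & polynomial on each simplex of the standard
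triangulation\\ \hline
$\hS^{\pl}(\Tot^{\pl}\fg)$ & rectangular\\
$\Tot\Sigma^{\pl}(\fg)$ & piecewise polynomial\\ \hline
$\Sigma^{\sm}(\Tot^{\sm}\fg)$ & smooth\\
$\Tot\Sigma^{\ps}(\fg)$ & piecewise smooth
\end{tabular}
\end{center}
The first and third lines hold because tensor products commute with finite
limits. The fifth follows from the exponential law
$C^\infty(a,C^\infty(b,E))=C^\infty(a\times b,E)$, valid for polytopes
$a,b$ and locally convex $E$ \cite[Thm.~A]{AS}. In each pair, the
comparison map is the inclusion of the first simplicial set into the
second.

A family of maps
$\psi_\sigma:W\times\Delta^\sigma\to P\times\Delta^\sigma$ is
\emph{compatible} if $\psi_\sigma u=u\psi_\tau$ for all $u:\tau\to\sigma$.
If $\omega$ is a compatible family of forms and each $\psi_\sigma$ is
admissible for $\omega_\sigma$, then
$\psi^*\omega=(\psi_\sigma^*\omega_\sigma)$ is again compatible.

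\subsubsection{}\label{homotopy}
\begin{stm}{Lemma}
Let $P=\Delta^n$, and let $\omega$ be a compatible family of piecewise
polynomial, or piecewise smooth, forms on the $P\times\Delta^\sigma$.
Every compatible family of admissible maps
$\pa(P\times I)\times\Delta^\sigma\to P\times\Delta^\sigma$ extends to a
compatible family of admissible maps
$H_\sigma:P\times I\times\Delta^\sigma\to P\times\Delta^\sigma$.
\end{stm}

\begin{proof}
Use induction on $\dim\sigma$. The data and the maps $H_\tau$ for the
proper faces define $H_\sigma$ on $\pa(P\times I\times\Delta^\sigma)$.
It is admissible there, since $u$ takes polytopes regular for
$\omega_\tau$ to polytopes regular for $\omega_\sigma$. The target is
convex, so \ref{ext0} applies.
\end{proof}

\section{The main theorems}\label{main}

An \emph{oriented path} of length $m$ in $X$ is a sequence of edges
$e_1,\dots,e_m$ in which $e_{i+1}$ starts where $e_i$ ends. Repetitions
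are allowed. For finite $X$, the lengths are thus bounded exactly when $X$
has no oriented cycle.

\subsection{}\label{A}
\begin{stm}{Theorem}
For a semisimplicial set $X$ the following are equivalent.
\begin{itemize}
\item[(i)] The oriented paths in $X$ have bounded length.
\item[(ii)] For every system $\fg$ of dg Lie algebras on $X$, the map
$\hS(\Tot\fg)\to\Tot\Sigma(\fg)$ is a weak equivalence.
\item[(iii)] This map is injective on $\pi_0$ for every system all of
whose terms are $\fb$ or $0$.
\end{itemize}
\end{stm}

\subsection{}\label{B}
\begin{stm}{Theorem}
For every system $\fg$ of dg Lie algebras on any $X$, the map
$$\hS^{\pl}(\Tot^{\pl}\fg)\longrightarrow
\Tot\Sigma^{\pl}(\fg)=\holim\Sigma(\fg)$$
is a homotopy equivalence of Kan simplicial sets. If $X$ is finite, then
$\Sigma(\Tot^{\pl}\fg)\to\holim\Sigma(\fg)$ is also a weak equivalence.
\end{stm}

\subsection{}\label{C}
\begin{stm}{Theorem}
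For every system $\fg$ of locally convex dg Lie algebras on any $X$, the
map $\Sigma^{\sm}(\Tot^{\sm}\fg)\to\holim\Sigma^{\sm}(\fg)$ is a weak
equivalence.
\end{stm}

\subsection{Proof of Theorem \ref{A}}
Put $A=\hS(\Tot\fg)$ and $B=\Tot\Sigma(\fg)$. Clearly (ii) implies (iii).

\subsubsection{\textup{(i)} implies \textup{(ii)}}
Assign to each vertex the largest length of an oriented path ending in it.
This function takes values in some $[N]$ and increases strictly along
edges. It identifies each $\Delta^\sigma$ with a face of $\Delta^N$,
compatibly with the maps $u$. So any map
$\Delta^m\times\Delta^N\to\Delta^n\times\Delta^N$ over $\Delta^N$ restricts
to a compatible family of maps.

Let $\langle m\rangle$ be the set $[N]\times[m]$ with the lexicographic
order. For $t\in\Delta^N$ and $x\in\Delta^m$, let
$t\otimes x\in\Delta^{\langle m\rangle}$ be the point with coordinates
$t_ix_j$. The edgewise subdivision of a simplicial set $S$ is given by
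$(DS)_m=S(\langle m\rangle)$. Each $t\in\Delta^N$ defines a map
$|DS|\to|S|$, $(s,x)\mapsto(s,t\otimes x)$, and all these maps are
homotopic. For the barycentre the map is a homeomorphism
\cite[Lemma~1.1]{BHM}. For the initial vertex $o$ it is the realization of
the simplicial map $\pi:DS\to S$ induced by $j\mapsto(0,j)$. Hence $\pi$
is a weak equivalence.

Consider the polynomial map
$$\beta:\Delta^m\times\Delta^N\to\Delta^{\langle m\rangle}\times\Delta^N,
\qquad\beta(x,t)=(t\otimes x,\,t).$$
The vertices $v_{ij}=((i,j),i)$ form a chain in the product of the posets
$\langle m\rangle$ and $[N]$. So they span a simplex $E$ of the standard
triangulation of the target. Since $\beta(x,t)=\sum t_ix_jv_{ij}$, the
image of $\beta$ lies in $E$. Thus $\beta$ pulls a simplex of $B$ back to
a family of polynomial forms. As $\beta$ is natural in $[m]$, we get a
simplicial map $\beta^*:DB\to A$.

We claim that in the sequence
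$$DA\longrightarrow DB\overset{\beta^*}{\longrightarrow}A
\longrightarrow B$$
both composites $DA\to A$ and $DB\to B$ are connected to $\pi$ by
simplicial homotopies. They are then weak equivalences, and so is $A\to B$
by the two-out-of-six property.

To give such a homotopy, we assign to each $\alpha:[m]\to[1]$ a map
$\Delta^m\times\Delta^N\to\Delta^{\langle m\rangle}\times\Delta^N$ over
$\Delta^N$, naturally in $[m]$, and pull back along it. We regard $\alpha$
also as an affine function on $\Delta^m$.

For $DA\to A$ use the polynomial maps
$$(x,t)\mapsto\bigl(((1-\alpha(x))\,o+\alpha(x)\,t)\otimes x,\ t\bigr).$$

For $DB\to B$ we need two homotopies. Let $\beta_0$ be the simplicial map
$(j,i)\mapsto v_{ij}$; its image also lies in $E$. The maps
$(1-\alpha(x))\beta_0+\alpha(x)\beta$ take values in $E$ and are
polynomial on each simplex of $\Delta^m\times\Delta^N$. They join
$\beta_0^*$ to $\beta^*$ in $B$. The maps
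$$(j,i)\mapsto\bigl((\alpha(j)\,i,\ j),\ i\bigr)$$
are monotone, hence simplicial, and they join $\pi$ to $\beta_0^*$.
This proves the claim.

\subsubsection{\textup{(iii)} implies \textup{(i)}}\label{counter}
Let $\delta$ be the automorphism $\sx\mapsto\sx$, $\sy\mapsto2\sy$ of
$\fb$. It takes forms of type $\gamma$ to forms of type $2\gamma$.
Put $\fg_\sigma=\fb$ for $\dim\sigma\le1$ and $\fg_\sigma=0$ otherwise.
The homomorphism from the initial vertex of an edge to the edge is the
identity, and the one from the final vertex is $\delta$.

A vertex of $A$, or of $B$, is an arbitrary family $a=(a_e)$ of edges of
$\Sigma(\fb)$, indexed by the edges $e$ of $X$. An edge from $a$ to $a'$
consists of forms $c_v\in\Sigma(\fb)_1$, for $v\in X_0$, and of
Maurer--Cartan forms $\omega_e$ on the square with coordinates $(s,t)$.
For $e$ going from $v$ to $v'$ they satisfy
$$\omega_e|_{s=0}=a_e,\quad\omega_e|_{s=1}=a'_e,\quad
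\omega_e|_{t=0}=c_v,\quad\omega_e|_{t=1}=\delta c_{v'}.$$
In $A$ the forms $\omega_e$ are polynomial. In $B$ they are polynomial on
each of the triangles $s\ge t$ and $s\le t$.

Take $c_v=w_1$ for all $v$. Let every $\omega_e$ be the pull-back of $w_1$
along $z=s-t$ on the first triangle, and of $w_2$ along $z=1+s-t$ on the
second. Both pieces restrict to zero on the diagonal, so this is an edge
of $B$. Its ends $a^0$ and $a^1$ satisfy
$$\theta_2(a^0_e)=-1,\qquad\theta_2(a^1_e)=0\qquad\text{for all }e.$$

Say that $e$ is \emph{frozen} at a vertex $a$ if $\theta_2(a_e)=-1$.
Suppose that $a$ and $a'$ are joined by an edge of $A$, in either
direction, and that $e_-,e,e_+$ is an oriented path whose three edges are
frozen at $a$. We claim that $e$ is frozen at $a'$.

By \ref{rigid}, the forms $\omega_{e_-},\omega_e,\omega_{e_+}$ have
type $2$. Let $v$ be either end of $e$. Then both $c_v$ and $\delta c_v$
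are restrictions of forms of type $2$. If the $\sx$-component of $c_v$
were non-zero, both would have type $2$, which is impossible because
$\delta$ doubles the type. So this component vanishes, and the polynomial
$h$ of $\omega_e$ is constant on each of the sides $t=0$ and $t=1$.
By \ref{theta}, $\theta_2(a'_e)=\theta_2(a_e)$, as claimed.

By (iii), $a^0$ and $a^1$ are joined in $A$ by a chain of some number $m$
of edges. Every edge of $X$ is frozen at $a^0$. If $X$ had an oriented
path of length $2m+1$, the claim applied $m$ times would show that its
middle edge is frozen at $a^1$. But no edge is frozen at $a^1$. This
proves (i). \qed

\subsection{Proof of Theorem \ref{B}}
Put $T=\hS^{\pl}(\Tot^{\pl}\fg)$ and $G=\Tot\Sigma^{\pl}(\fg)$. Both are
Kan: to fill a horn, pull back along the product of the PL retraction of
\ref{kan} with the identity of $\Delta^\sigma$.

Let $P=\Delta^n$, $n\ge0$, and let $\omega$ be an $n$-simplex of $G$ whose
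boundary lies in $T$. It suffices to show that $\omega$ is homotopic,
relative to the boundary, to a simplex of $T$.

By \ref{collapse} there is a PL map $\rho:P\to P$ which is the identity on
$\pa P$ and maps a polyhedral neighbourhood $U_0$ of $\pa P$ into $\pa P$.
Choose polyhedra $U_0\supset U_1\supset\dots\supset\pa P$, each a
neighbourhood of the next. For $n=0$ they are empty. The form
$\omega_\sigma$ is rectangular on $\pa P\times\Delta^\sigma$, so the map
$\rho\times\id$ is rectangular for $\omega_\sigma$ on
$U_0\times\Delta^\sigma$.

We construct, by induction on $q=\dim\sigma$, a compatible family of maps
$\psi_\sigma:P\times\Delta^\sigma\to P\times\Delta^\sigma$ such that
$\psi_\sigma$ is rectangular for $\omega_\sigma$ and
$$\psi_\sigma=\rho\times\id\quad\text{on }U_{q+1}\times\Delta^\sigma.$$
The maps already constructed for the proper faces of $\sigma$ define a
rectangular map on $P\times\pa\Delta^\sigma$. It agrees with
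$\rho\times\id$ on $U_q\times\pa\Delta^\sigma$. So we have a rectangular
map
$$(U_q\times\Delta^\sigma)\cup(P\times\pa\Delta^\sigma)\longrightarrow
P\times\Delta^\sigma .$$
It extends continuously to $P\times\Delta^\sigma$, because the target is
convex. Lemma~\ref{ext}, with $U=U_q$ and $U'=U_{q+1}$, now gives
$\psi_\sigma$.

The family $\psi^*\omega$ is a simplex of $T$. By \ref{homotopy} there is a
compatible family of admissible homotopies $H_\sigma$ from the identity to
$\psi_\sigma$, stationary on $\pa P\times\Delta^\sigma$. Then $H^*\omega$
is the required homotopy $\Delta^n\times\Delta^1\to G$.

The assertion for finite $X$ follows by applying \ref{kan} to the algebra
$\Tot^{\pl}\fg$. \qed

\subsection{Proof of Theorem \ref{C}}
Put $A=\Sigma^{\sm}(\Tot^{\sm}\fg)$, $G=\Tot\Sigma^{\ps}(\fg)$ and
$P=\Delta^n$. A map $(K,L)\to(G,A)$ as in \ref{crit} is a compatible
family $\omega$ of piecewise smooth Maurer--Cartan forms on the
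$P\times\Delta^\sigma$, for which the prisms $\kappa\times\Delta^\sigma$
with $\kappa\in L$ are regular.

For $u:\tau\to\sigma$ let $\pi_u$ be the projection to
$P\times\Delta^\tau$ which keeps the barycentric coordinates of this face
and divides them by their sum. It is defined near
$u(P\times\Delta^\tau)$, and $\pi_{u'u''}=\pi_{u''}\pi_{u'}$. We shall
construct smooth self-maps $\psi_\sigma$ of $P\times\Delta^\sigma$ such
that:
\begin{itemize}
\item[(a)] each prism $\kappa\times\Delta^\sigma$, $\kappa\in K$, is
mapped into itself;
\item[(b)] each point has a neighbourhood which is mapped into a regular
polytope;
\item[(c)] for each $u:\tau\to\sigma$ one has
$\psi_\sigma=u\psi_\tau\pi_u$ near every point $u(x,t)$ with $t$ interior
to $\Delta^\tau$.
\end{itemize}

\subsubsection{These maps suffice}
By (c) they form a compatible family. By (b) and compactness they are
admissible, and $\psi_\sigma^*\omega_\sigma$ is smooth on all of
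$P\times\Delta^\sigma$. So $\psi^*\omega$ maps $K$ into $A$. By (a), the
linear homotopy from the identity to $\psi_\sigma$ maps
$\kappa\times I\times\Delta^\sigma$ smoothly into a regular polytope for
each $\kappa\in L$. Extend its restriction to
$\pa(P\times I)\times\Delta^\sigma$ by \ref{homotopy}. The resulting
$H^*\omega$ is a homotopy $(K\times\Delta^1,L\times\Delta^1)\to(G,A)$ from
$\omega$ to $\psi^*\omega$, and \ref{crit} applies.

\subsubsection{Construction}
Suppose that the maps are given for the proper faces of $\sigma$.
Condition (c) prescribes a germ of $\psi_\sigma$ at each point $z$ of
$P\times\pa\Delta^\sigma$. If $z$ lies over the interior of the face $u$,
then the nearby points of $P\times\pa\Delta^\sigma$ lie over the interiors
of faces $u':\tau'\to\sigma$ with $u=u'u''$. By (c) for $\tau'$, we have
near $z$
$$u'\psi_{\tau'}\pi_{u'}=u'u''\psi_\tau\pi_{u''}\pi_{u'}
=u\psi_\tau\pi_u .$$
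So the germs form a section of the sheaf of smooth maps over the closed
set $P\times\pa\Delta^\sigma$. Such a section extends to a smooth map $f$
on an open neighbourhood $O$. After shrinking $O$, the map $f$ is locally
of the form $u\psi_\tau\pi_u$, and hence satisfies (a) and (b) on $O$.

Choose smooth functions $\alpha,\beta:P\times\Delta^\sigma\to I$ such that
$\beta=1$ near $P\times\pa\Delta^\sigma$, $\alpha=1$ near $\supp\beta$,
and $\supp\alpha\subset O$. For $\dim\sigma=0$ take $\alpha=\beta=0$.
Put $\tilde f=\alpha f+(1-\alpha)\id$. By compactness there are finitely
many regular polytopes $c_i$ such that $\tilde f$ maps a neighbourhood of
each point of $\supp\beta$ into one of them.

Triangulate $P\times\Delta^\sigma$ so that all simplices are regular, and
all the $c_i$ and all the prisms $\kappa\times\Delta^\sigma$ are
subcomplexes. Let $(\phi_v)$ be a smooth partition of unity, indexed by
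the vertices, with $\supp\phi_v\subset\St(v)$. Put $g=\sum\phi_v\,v$.
Near a point $z$, only the vertices of the carrier of $z$ contribute to
this sum. So $g$ maps a neighbourhood of $z$ into that carrier. In
particular, $g$ preserves all subcomplexes. Finally put
$$\psi_\sigma=\beta\,\tilde f+(1-\beta)\,(g\circ\tilde f).$$
Condition (a) holds by convexity. Condition (c) holds since
$\psi_\sigma=f$ near $P\times\pa\Delta^\sigma$. Near a point of
$\supp\beta$, both $\tilde f$ and $g\circ\tilde f$ take values in the same
$c_i$. Near any other point, $\psi_\sigma=g\circ\tilde f$ takes values in
a single simplex. This gives (b). \qed

\section{Applications and sharpness}\label{app}

\subsection{}
\begin{stm}{Corollary}
Let $\fg$ be the \v Cech system of an arbitrary sheaf of dg Lie algebras
with respect to a finite open covering. Then both maps
$$\Sigma(\Tot\fg)\to\Tot\Sigma(\fg),\qquad
\Sigma(\Tot^{\pl}\fg)\to\holim\Sigma(\fg)$$
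are weak equivalences.
\end{stm}

\begin{proof}
The semisimplicial set of \ref{cech} is finite and has no oriented cycle.
Apply \ref{A} and \ref{B}.
\end{proof}

\subsection{}\label{variety}
\begin{stm}{Corollary}
Let $\mathcal V$ be a variety of ordinary Lie algebras over $k$. The
following are equivalent.
\begin{itemize}
\item[(i)] The map $\Sigma(\Tot_\Delta\fg)\to\Tot_\Delta\Sigma(\fg)$ is a
weak equivalence for every cosimplicial object $\fg$ of $\mathcal V$ whose
normalization vanishes in high degrees.
\item[(ii)] The variety $\mathcal V$ is nilpotent.
\end{itemize}
\end{stm}

\begin{proof}
Hinich's theorem shows that (ii) implies (i). Assume (i). Apply
\ref{counter} and \ref{finite} to the semisimplicial set with one vertex
and one edge. This gives a cosimplicial Lie algebra with terms $\fb^{n+1}$
and zero normalization above degree one, for which the map is not
injective on $\pi_0$. Hence $\fb\notin\mathcal V$.

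So some multilinear identity of $\mathcal V$ fails on a tuple of elements
of $\{\sx,\sy\}$. If the identity has degree one, then $\mathcal V=0$.
Otherwise the tuple contains $\sy$ exactly once. The same substitution in
the free Lie algebra on $x,y$ then gives a non-zero multiple of
$(\ad x)^ny$. Thus $\mathcal V$ satisfies an Engel identity. By
Zelmanov's theorem \cite{Zel}, a Lie algebra in characteristic zero which
satisfies an Engel identity is nilpotent. Apply this to the free algebra
of $\mathcal V$ of countable rank.
\end{proof}

\subsection{No fixed subdivision suffices}\label{fixed}
Let $X$ be one edge with two distinct ends. Let $\fg$ be $\fb$ on the edge
and $0$ on the ends. Then $\pi_0\holim\Sigma(\fg)=\pi_1|\Sigma(\fb)|$.
Fix a subdivision of $I$ into $m$ segments, and let
$\mathfrak t\subset\Tot^{\pl}\fg$ consist of the forms which are
polynomial on each of them. We claim that
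$$\pi_0\Sigma(\mathfrak t)\to\pi_1|\Sigma(\fb)|$$
is not surjective.

An element of the image is a product of $m$ edges of $\Sigma(\fb)$. Each
edge has at most one type. So at most $m$ of the homomorphisms
$\theta_\gamma$ of \ref{theta} are non-zero on such an element. But
$\theta_1,\dots,\theta_{m+1}$ all take the value $1$ on the product
$w_1w_2\cdots w_{m+1}$.

The case $m=1$ shows that $\Sigma(\fb)$ is not Kan, and that the target in
Theorem~\ref{A} cannot be replaced by the homotopy limit.

\subsection{The completion is necessary}\label{completion}
Let $X$ be the discrete set of positive integers. Let $\fg_m$ be the
nilpotent algebra with zero differential which has $k\sx$ in degree $0$
and $k[z]/(z^{m+1})$ in degree $1$, with $[\sx,v]=zv$. Along an edge of
$\Sigma(\fg_m)$ one has $v(t)=e^{f(t)z}v(0)$, where $f$ is any polynomial
with $f(0)=0$. If $v(0)$ is invertible and $f\ne0$, then $v(t)$ has degree
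at least $m$ in $t$.

An edge of the uncompleted $\Sigma(\prod\fg_m)$ has bounded degree in $t$.
So it changes only finitely many terms of a sequence of invertible
elements. Hence $(1)_m$ and $(e^z)_m$ lie in different components of
$\Sigma(\prod\fg_m)$, and by \ref{kan} also of
$\Sigma^{\pl}(\prod\fg_m)$. They are joined by an edge in
$\prod\Sigma(\fg_m)$.

\subsection{The nilpotent case}\label{nilpotent}
We check that Theorem~\ref{B} contains Hinich's theorem. Let $\fg$ be a
cosimplicial dg Lie algebra, nilpotent of bounded class, viewed as a
system by \ref{cosimp}. There is a commutative square
$$\begin{array}{ccc}
\Sigma(\Tot_\Delta\fg)&\longrightarrow&\Tot_\Delta\Sigma(\fg)\\
\downarrow&&\downarrow\\
\hS^{\pl}(\Tot^{\pl}\fg)&\longrightarrow&\holim\Sigma(\fg),
\end{array}$$
and it suffices to show that the vertical maps are weak equivalences.

Surjections of nilpotent algebras induce Kan fibrations of contents
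\cite{Ge}, and the matching maps of a cosimplicial vector space are
surjective. So $\Sigma(\fg)$ is Reedy fibrant, and the right map is a weak
equivalence \cite{BK}.

For the left map put
$$L_n=\varprojlim_Y\ \Omega^{\pl}(\Delta^n)\otimes\Tot^{\pl}(\fg|_Y),
\qquad S_{mn}=\MC(\Omega_m\otimes L_n),$$
so that $S_{0\bullet}=\hS^{\pl}(\Tot^{\pl}\fg)$. The lower central series
of $\fg$ induces finite filtrations on $\Tot_\Delta\fg$ and on $L_n$.
The map $\Tot_\Delta\fg\to L_n$ is a quasi-isomorphism on each term of
the filtration. This follows from the de Rham theorem, since
$k\to\Omega^{\pl}(\Delta^n)$ is a chain homotopy equivalence. Such a map
induces an equivalence of contents \cite[Thm.~1.1]{DR}. Hence
$\Sigma(\Tot_\Delta\fg)\to\diag S$ is a weak equivalence.

Since $L_\bullet$ is a module over $\Omega_\bullet$, the linear
contraction of $\Delta^m$ shows that $S_{0\bullet}\to S_{m\bullet}$ is a
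homotopy equivalence. So $S_{0\bullet}\to\diag S$ is a weak equivalence,
and so is its left inverse, given by the multiplication
$\Omega_n\otimes L_n\to L_n$. The left vertical map is the composite
$\Sigma(\Tot_\Delta\fg)\to\diag S\to S_{0\bullet}$, and is therefore a
weak equivalence.

\end{document}
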